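# Nash's theorem in infinite games: the larger number game and Hilbert's hotel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holzman proved that the larger number game is the only obstruction to the minimax theorem in infinite win-lose games. We determine what happens without the zero-sum assumption. For correlated equilibrium, with any number of players, excluding the larger number game still suffices. For Nash equilibrium it does not: we construct a two-player win-lose game of finite Littlestone dimension with no ε-equilibrium. Our main theorem identifies the second obstruction. All games of finite Littlestone dimension definable in a structure have approximate Nash equilibria if and only if the structure defines no bijection between a set and the same set minus a point. We deduce that Holzman's condition does give approximate Nash equilibria in all semialgebraic win-lose games.

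## 1. Introduction

A *game* $(S_i,u_i)_{i=1}^n$ has nonempty strategy sets and bounded payoffs. It is *win-lose* if every $u_i$ takes values in $\{0,1\}$; the payoffs need not have constant sum. Mixed strategies are countably supported, as in [Ho], except that on compact metric spaces we allow all Borel measures. A game *has approximate equilibria* if it has an ε-equilibrium for every ε > 0. All equilibria constructed below have finite support.

A distribution on profiles is a *correlated ε-equilibrium* if no player $i$ gains more than ε by applying a map $S_i\to S_i$ to her recommendation. For a *coarse correlated ε-equilibrium*, only constant maps are considered.

Given a bounded function $u$ on $S\times T$ and sequences $(s_k),(t_l)$, write
$$u^>=\lim_l\lim_k u(s_k,t_l),\qquad u^<=\lim_k\lim_l u(s_k,t_l).$$
Call $u$ *LNG-free* if $u^>\le u^<$ whenever both limits exist. For 0/1 matrices this is Holzman's condition: no submatrix is the larger number game $\mathbf 1[k\ge l]$ on $\mathbb N\times\mathbb N$. Player $i$ is LNG-free if $u_i$ is LNG-free on $S_i\times S_{-i}$.

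A *ladder* of length $r$ is a submatrix $\mathbf 1[k\ge l]$, $1\le k,l\le r$. A 0/1 matrix has finite Littlestone dimension if and only if its ladders have bounded length (Shelah and Hodges; see [ALMM]). A *Littlestone game* is a win-lose game in which every $u_i$ has finite Littlestone dimension as an $S_j\times S_{-j}$ matrix, for every $j$. For two players, this just says that both payoff matrices have finite Littlestone dimension.

### Previous results

**Zero-sum games.** Holzman [Ho] proved that all subgames of a constant-sum two-player win-lose game have a value if and only if the game is LNG-free. This removed a VC-dimension assumption of Hanneke, Livni and Moran [HLM]. Hanneke extended it to real payoffs [Ho, Remark 3.3].

**Correlated equilibria.** Finite Littlestone or sequential fat-shattering dimension gives approximate coarse correlated equilibria [DG, AADDF]. Dagan, Daskalakis, Fishelson and Golowich [DDFG] proved that it gives approximate correlated equilibria; see also [PR]. Vieille [Vi] found a separately continuous game on the square with no exact correlated equilibrium.

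**Nash equilibria.** The classical existence theorems use compactness or finite approximability [Gl, Ti]. Using a Bayesian game of Simon and Tomkowicz, Levy [Le] showed that separately continuous real payoffs need not admit approximate equilibria; see also [BST]. The finitely additive equilibria of [KPS] exist even in the larger number game, so they answer a different question. To my knowledge, it was not known whether Littlestone games have approximate Nash equilibria.

### New results

Let $M$ be an infinite first-order structure. Throughout, *definable* means definable with parameters in $M^{\rm eq}$. That is, we allow quotients by definable equivalence relations. A *Hilbert hotel* is a set $Z$ with a point $o$ and a bijection $\sigma:Z\to Z\setminus\{o\}$. No Hilbert hotel is definable in $M$ exactly when the Grothendieck ring of $M^{\rm eq}$ is nonzero [KS].

**Theorem A.** *For every structure $M$, the following are equivalent.*

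1. *Every Littlestone game definable in $M$ has approximate Nash equilibria.*
2. *Every two-player Littlestone game definable in $M$ has approximate Nash equilibria.*
3. *No Hilbert hotel is definable in $M$.*

One may take $M$ to be the game itself. So **a win-lose game without approximate Nash equilibria either contains arbitrarily long finite pieces of the larger number game, or defines a Hilbert hotel.** The second obstruction occurs without the first.

**Corollary B.** *There is a countable two-player Littlestone game with no Nash ε-equilibrium for some ε > 0. There is also a game on $[0,1]^2$, with bounded separately continuous payoffs, that has no Nash ε-equilibrium for some ε > 0.*

Theorem A also gives existence results that assume neither compactness nor continuity.

**Theorem C.** *The following win-lose games have approximate Nash equilibria, for any number of players:*

1. *every game definable in an algebraically closed field;*
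2. *every semialgebraic game whose players are LNG-free, and more generally every such game definable in an o-minimal expansion of the real field.*

For correlated equilibria there is no second obstruction.

**Theorem D.** *Consider games with bounded real payoffs.*

1. *If all players but at most one are LNG-free, the game has approximate correlated equilibria. So does every game with compact metric strategy spaces and separately continuous payoffs.*
2. *All subgames of a two-player game have approximate coarse correlated equilibria if and only if there are no sequences in $S_1,S_2$ with both $u_1^>>u_1^<$ and $u_2^<>u_2^>$. Here both payoffs are viewed on $S_1\times S_2$.*

Part 1 strengthens the existence theorem of [DDFG], since LNG-free games may even have infinite VC dimension. For constant-sum games, part 2 is the theorem of Holzman and Hanneke.

### Conventions on definability

Definable sets are closed under finite products and disjoint unions. Because quotients are allowed, the following are also definable sets:

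- the distinct members of a definable family of sets or of 0/1 functions;
- the subsets, or multisets, of bounded size of a definable set.

Any fixed function of boundedly many definable bits is definable. This covers majority votes and averages with a bounded denominator.

## 2. Littlestone classes

Consider a complete binary tree whose internal nodes are labelled by points of $Y$, with outgoing edges labelled 0 and 1. A class $\mathcal H\subseteq\{0,1\}^Y$ *shatters* the tree if every branch is consistent with some member of $\mathcal H$. The largest depth of a shattered tree is $\operatorname{Ldim}\mathcal H$. A class of dimension 0 is a singleton. If a point splits a class of finite dimension into two nonempty parts, one part has smaller dimension. By the ladder characterization, finite dimension is preserved by transposition and by placing finitely many matrices side by side.

All measures in this section have finite support. A nonzero measure $\mu$ on $\mathcal H$ is *δ-concentrated at* $g\in\{0,1\}^Y$ if
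$$\mu\{h:h(y)\ne g(y)\}\le\delta\,\mu(\mathcal H)\quad\text{for all }y.$$
For δ < 1/2, the function $g$ is then the pointwise majority of $\mu$. This is the notion of a good set from [MS].

**Lemma 1.** *Let $\operatorname{Ldim}\mathcal H\le d$ and $0<\delta<1/2$.*

*(a) Every nonzero measure $\mu$ on $\mathcal H$ has a δ-concentrated restriction of mass at least $\delta^d\mu(\mathcal H)$.*

*(b) If $(d+1)\delta<1$, the functions at which some measure on $\mathcal H$ is δ-concentrated form a class of dimension at most $d$.*

*(c) There is $k=k(d)$ with the following property. For every probability $q$ on $\mathcal H$ and every η > 0, there are at most $2\eta^{-k}$ functions at which some restriction of $q$ of mass at least η is $1/3$-concentrated.*

*Proof.* (a) If the current restriction is not δ-concentrated, some point splits its support into two parts, each of relative mass greater than δ. Pass to a part of smaller dimension. This can happen at most $d$ times.

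(b) By the union bound, each such function agrees on any $d+1$ points with some member of $\mathcal H$. So a tree of depth $d+1$ shattered by these functions would be shattered by $\mathcal H$.

(c) The sets $\{h:h(y)=1\}$ have VC dimension less than $2^{d+1}$ [As]. By the Vapnik–Chervonenkis theorem [VC], there is $k=k(d)$ such that, with probability at least $1/2$, a sample of size $k$ from any distribution estimates the measures of all these sets with error less than $1/6$. Hence each function counted in (c) is the majority of $k$ independent samples from $q$ with probability at least $\eta^k/2$. These events are disjoint. ∎

The next lemma replaces a class by a canonical finite set. It lets us avoid choosing best responses, which cannot in general be done definably.

**Lemma 2.** *Let $d\ge1$, $0<\delta<1/(2d)$, $m=\lceil4\delta^{-d}\rceil$ and $N=(m!)^d$. To every nonempty class $\mathcal H$ of dimension at most $d$ one can assign a nonempty set $\operatorname{core}\mathcal H$ of fewer than $m$ functions, such that:*

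*(a) for each $g\in\operatorname{core}\mathcal H$, the uniform measure on some $N$-tuple from $\mathcal H$ is $d\delta$-concentrated at $g$;*

*(b) the assignment is definable on every definable family of classes.*

*Proof.* Let $\partial\mathcal H$ consist of those $g$ at which the uniform measure on some set $A\subseteq\mathcal H$, with $4\le|A|\le m$, is δ-concentrated. By Lemma 1(a), $\partial\mathcal H\neq\emptyset$ whenever $|\mathcal H|\ge m$.

Suppose $\partial\mathcal H$ shatters a tree of depth $e\le d$. Each branch is consistent with at least $4(1-d\delta)\ge2$ distinct members of $\mathcal H$. Extend the branch by a point at which two of them differ. This shows that $\mathcal H$ shatters a tree of depth $e+1$. Thus $\partial\mathcal H$ is empty or has smaller dimension than $\mathcal H$.

Let $\operatorname{core}\mathcal H$ be the last nonempty class among $\mathcal H,\partial\mathcal H,\dots,\partial^d\mathcal H$. It has fewer than $m$ members. By induction on $t$, for each $g\in\partial^t\mathcal H$ some probability on $\mathcal H$, with weights in $(m!)^{-t}\mathbb Z$, is $t\delta$-concentrated at $g$. This gives (a). The construction uses only quantification over bounded tuples and majority votes, which gives (b). ∎

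The third lemma provides sets of approximate best responses that locally take boundedly many values. It is related to global stability in learning theory [BLM]. For a probability $q$ on $\mathcal G\subseteq\{0,1\}^S$, put $\bar q(s)=\mathbb E_{g\sim q}\,g(s)$.

**Lemma 3.** *Given $d$ and $0<\gamma\le1$, there are an integer $L$ and $\rho>0$ as follows. If $\operatorname{Ldim}\mathcal G\le d$, one can assign a nonempty set $B(q)\subseteq S$ to each probability $q$ on $\mathcal G$ so that:*

*(a) $\bar q(s)\ge\sup\bar q-\gamma$ for all $s\in B(q)$;*

*(b) $B$ takes at most $L$ values on each ball $\{q':\|q'-q\|_1\le\rho\}$;*

*(c) if $\mathcal G$ is definable, then for every integer $Q$ the relation $s\in B(q)$ is definable on the measures with weights in $Q^{-1}\mathbb Z$.*

*Proof.* Put $\delta=\gamma/6$, $\eta=\delta^{d+1}$, $J=\lceil1/(\delta\eta)\rceil$ and $\rho=\eta/16$. Let $T(q)$ be the set of functions at which some restriction of $q$ of mass at least η is δ-concentrated. Let $\Phi(q)$ be the set of functions
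$$f=(g_1+\dots+g_r)/J,\qquad 0\le r\le J,\quad g_t\in T(q),$$
that satisfy $\|f-\bar q\|_\infty\le3\delta$.

To see that $\Phi(q)\ne\emptyset$, use Lemma 1(a) to remove δ-concentrated pieces of mass at least η from $q$, until the remaining mass is below δ. There are at most $1/\eta$ pieces. Discard the remainder, replace each piece by its majority function, and round the masses down to multiples of $1/J$. Each of these three operations changes $\bar q$ by at most δ.

Let $B(q)$ be the set of points at which some $f\in\Phi(q)$ attains its maximum. Then (a) holds, and so does (c), since the construction is first-order in a multiset of size $Q$.

For (b), suppose $\|q'-q\|_1\le\rho$, and let $g\in T(q')$ be witnessed by a set $A$ with $a=q'(A)\ge\eta$. Then $q(A)\ge15a/16\ge\eta/2$. At each point, the members of $A$ that disagree with $g$ have $q$-mass at most $a/4+a/16\le q(A)/3$. By Lemma 1(c), all the sets $T(q')$ lie in a single set of size at most $2(2/\eta)^k$. This bounds the number of possible sets $\Phi(q')$, and hence of sets $B(q')$, in terms of $d$ and γ. ∎

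## 3. Every labelling produces a hotel

This section is an oriented form of variable-dimension Sperner path following [LT, Pa].

Let $V$ be a set, and let $X$ be the set of finitely supported vectors $x:V\to\{0,1,2,\dots\}$. Fix any labelling $\ell:X\to V$.

A *room* is a tuple $c=(x;v_1,\dots,v_k)$, where $k\ge0$, the $v_t\in V$ are distinct, and $\operatorname{supp}x\subseteq\{v_1,\dots,v_k\}$. Its *corners* are
$$x^t=x+e_{v_1}+\dots+e_{v_t},\qquad 0\le t\le k.$$
A *door* is a pair $(c,j)$, with $0\le j\le k$, such that the labels of the corners other than $x^j$, read in order, form a permutation π of $(v_1,\dots,v_k)$. Its *sign* is $(-1)^{k-j}\operatorname{sgn}\pi$. There is exactly one door $o$ with $k=0$, and it is positive.

**Lemma 4.** *The set $Z$ of doors is a Hilbert hotel. Suppose that $V$ is definable, that $\ell$ is definable on each set $\{\|x\|_1\le R\}$, and that $k$ and $\|x\|_1$ are bounded over all doors. Then this hotel is definable.*

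*Proof.* Call a door *fresh* if $\ell(x^j)\notin\{v_1,\dots,v_k\}$, and *stale* otherwise. Call it *outer* if $j=k\ge1$ and $x(v_k)=0$. Call it *inner* if $k\geq1$ and it is not outer. We define three maps.

**The map α.** A stale door has a unique $j'\neq j$ with $\ell(x^{j'})=\ell(x^j)$. Put $\alpha(c,j)=(c,j')$. The two label sequences differ by $|j-j'|-1$ transpositions. So α is a sign-reversing involution of the stale doors.

**The map τ.** For a fresh door, put
$$\tau(c,j)=\big((x;v_1,\dots,v_k,\ell(x^j)),\,k+1\big).$$
This is a bijection from the fresh doors onto the outer doors. Its inverse deletes the last listed element and lets $j$ be the corner with that label. Moving $\ell(x^j)$ to the end of the label sequence takes $k-j$ transpositions, so τ preserves signs.

**The map β.** For an inner door with $0<j<k$, let β exchange $v_j$ and $v_{j+1}$. On the remaining inner doors, let β exchange
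$$\big((x;v_1,\dots,v_k),0\big)\quad\text{and}\quad\big((x+e_{v_1};v_2,\dots,v_k,v_1),k\big).$$
In both cases the ordered list of corners other than the omitted one is unchanged. In the first case π changes by a transposition. In the second, the sign is multiplied by $(-1)^k(-1)^{k-1}$. So β is a sign-reversing involution of the inner doors.

Define σ by the following table.

| Doors | σ | Image |
|---|---|---|
| positive stale | α | negative stale |
| positive fresh | τ | positive outer |
| negative inner | β | positive inner |
| negative outer | τ⁻¹ | negative fresh |

The first column partitions $Z$, and the last partitions $Z\setminus\{o\}$. So σ is a bijection $Z\to Z\setminus\{o\}$. Under the additional hypotheses, a door is a bounded tuple from $V$ together with bounded integer data, and all three maps are definable. ∎

## 4. Proof of Theorem A, (3) ⇒ (1)

Suppose that a definable Littlestone game has no finitely supported Nash ε-equilibrium, where $0<\varepsilon<1$. We construct a labelling that satisfies the hypotheses of Lemma 4.

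Associate with $s\in S_j$ its *row*, the function $(i,a_{-j})\mapsto u_i(s,a_{-j})$. We apply the terms "concentrated" and "core" to measures on $S_j$ and subsets of $S_j$ through these rows. Let
$$\mathcal C_i=\{u_i(\cdot,a_{-i}):a_{-i}\in S_{-i}\}\subseteq\{0,1\}^{S_i}.$$
Choose $d\ge1$ bounding the dimensions of all the row classes and all the $\mathcal C_i$. Choose δ > 0 so that
$$\theta:=2nd\delta<\min\{\varepsilon/12,\ 1/(d+1)\},$$
and take $m,N$ from Lemma 2.

**Step 1: types.** A *type* of player $j$ is a function $g$ at which the uniform measure on some $N$-tuple from $S_j$ is $d\delta$-concentrated. Types form a definable set. For each type $g$, fix such a measure $\mu_g$. This choice need not be definable, and the labelling will not depend on it.

Fix a player $i$, a strategy $s\in S_i$, and types $g_j$ for $j\ne i$. Let $(\mu'_{g_j})$ be a second choice of measures, possibly the same one. Draw $a\sim\bigotimes\mu_{g_j}$ and $a'\sim\bigotimes\mu'_{g_j}$ independently, and change $a$ into $a'$ one coordinate at a time. Each step changes $u_i(s,\cdot)$ with probability at most $2d\delta$. Writing $\pi=\mathbb E\,u_i(s,a)$ and $\pi'=\mathbb E\,u_i(s,a')$, we get
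$$\pi(1-\pi')+\pi'(1-\pi)\le\theta .$$
It follows that π and π′ are each within θ of $\{0,1\}$, and within θ of each other. Since θ < 1/3, they have the same nearest integer. Call it $c_i(g_{-i})(s)$.

The function $c_i(g_{-i})\in\{0,1\}^{S_i}$ does not depend on the chosen tuples. It is therefore definable in $g_{-i}$. These functions form a definable class $\mathcal G_i$. Lemma 1(b), applied to $\mathcal C_i$ with parameter θ, gives $\operatorname{Ldim}\mathcal G_i\le d$. Apply Lemma 3 to each $\mathcal G_i$ with $\gamma=\varepsilon/4$, obtaining $B_i$, $L$ and ρ.

**Step 2: the labelling.** Let $V_j$ be the set of nonempty sets of fewer than $m$ types of player $j$, and let $V=\bigsqcup_jV_j$. For $v\in V$, let $\mu_v$ be the average of the $\mu_g$ over $g\in v$. Fix an element $o_j\in V_j$ for each $j$. Put $K=nL+1$, and choose an integer $W$ with
$$2K/W\le\min\{\rho,\varepsilon/8\}.$$

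For $x\in X$, let $x_j$ be its restriction to $V_j$, and let $|x_j|$ be its total mass. Define
$$\lambda_j(x)=\frac{x_j+We_{o_j}}{|x_j|+W},\qquad p_j(x)=\sum_{v\in V_j}\lambda_j(x)(v)\,\mu_v .$$
Thus $p(x)$ is a finitely supported mixed profile of the game.

Let $q_i(x)$ be the law of $c_i(g_{-i})$ when, independently for each $j\neq i$, we draw $v_j\sim\lambda_j(x)$ and then draw $g_j$ uniformly from $v_j$. By Step 1,
$$\big|\overline{q_i(x)}(s)-u_i(s,p_{-i}(x))\big|\le\theta\quad\text{for all }s\in S_i.\tag{1}$$
Let $i=i(x)$ be the least index minimizing $|x_i|$, and put
$$\ell(x)=\operatorname{core}B_i(q_i(x))\in V_i .$$
When $\|x\|_1$ is bounded, the weights of the $q_i(x)$ have a common denominator. So $\ell$ is definable on bounded sets, by Lemmas 2(b) and 3(c).

By (1), every member of $B_i(q_i(x))$ is an $(\varepsilon/4+2\theta)$-best response to $p_{-i}(x)$. By Lemma 2(a), the payoffs of $\mu_{\ell(x)}$ are within θ of those of a mixture supported on $B_i(q_i(x))$. Therefore
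$$\mu_{\ell(x)}\text{ is an }\varepsilon/2\text{-best response to }p_{-i(x)}(x).\tag{2}$$

Now suppose $\|x-x'\|_1\le K$. Then $\sum_j\|\lambda_j(x)-\lambda_j(x')\|_1\le2K/W$. Hence, for all $i$ and $s$,
$$\|q_i(x)-q_i(x')\|_1\le\rho,\qquad |u_i(s,p_{-i}(x))-u_i(s,p_{-i}(x'))|\le\varepsilon/8.\tag{3}$$

**Step 3: doors are bounded.** Consider a door in the room $(x;v_1,\dots,v_k)$. If $k\ge K$, the corners $x^0,\dots,x^K$ carry at least $K$ distinct labels. But by (3) and Lemma 3(b), they carry at most $nL$. So $k<K$.

Every $v\in\operatorname{supp}x_i$ is the label of some corner $x^t$. This has two consequences. First, if $x_i\neq0$, then $i$ minimizes $|x^t_i|$ for some $t$. Hence
$$|x_i|\le|x_j|+K\quad\text{for all }i,j.$$
Second, by (2) and (3), $\mu_v$ is a $3\varepsilon/4$-best response to $p_{-i}(x)$. So at the profile $p(x)$, player $i$ can gain at most
$$\frac{3\varepsilon}4+\frac{W}{|x_i|+W}$$
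by deviating. Since $p(x)$ is not an ε-equilibrium, some player $j$ has $|x_j|<4W/\varepsilon$. Therefore $\|x\|_1\le n(4W/\varepsilon+K)$.

Lemma 4 now gives a definable Hilbert hotel. ∎

**Remark 5.** Suppose $M$ has *definable choice*: a rule $D\mapsto e(D)\in D$ for nonempty definable sets that is definable on every definable family. Then it suffices that the classes $\mathcal C_i$ have finite dimension. Omit the types, take $V_j=S_j$ and $\mathcal G_i=\mathcal C_i$, let $\mu_v$ be the point mass at $v$, and put $\ell(x)=e(B_i(q_i(x)))$. Steps 2 and 3 then hold with θ = 0.

## 5. Proof of Theorem A, (2) ⇒ (3)

The implication (1) ⇒ (2) is trivial. Given a definable hotel $(Z,o,\sigma)$, we now build a definable two-player Littlestone game without approximate equilibria.

Subdivide each step of σ into four, replacing $Z$ by $Z\times\{0,1,2,3\}$. Call $v$ and $\sigma v$ adjacent. The resulting graph consists of a ray starting at $o$, together with possibly some two-way infinite paths and some cycles of length at least 4.

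### 5.1 A map without approximate fixed points

Let $\mathcal K=\{x\in[0,1]^Z:\sum_vx_v\le1\}$. In this subsection, $\|\cdot\|$ is the supremum norm. The construction is in the spirit of [HPV].

**Lemma 6.** *There is a 128-Lipschitz map $F:\mathcal K\to\mathcal K$ with $\|F(x)-x\|>1/400$ for all $x$.*

*Proof.* Let Γ be the union of the segments $[e_v,e_{\sigma v}]$, oriented by σ and each given length 1. Let dist be arc-length distance truncated at 1, and equal to 1 between different components. Considering equal, adjacent and disjoint segments gives
$$\tfrac12\operatorname{dist}(z,z')\le\|z-z'\|\le\operatorname{dist}(z,z').$$
Also $\operatorname{dist}(z,e_o)=1-z_o$. For $|t|\le1$, let $z\oplus t$ be the point reached by moving a signed distance $t$ from $z$ along Γ, where backward motion stops at $e_o$.

Let $C=\{\rho z:0\le\rho\le1,\ z\in\Gamma\}$. Points of $C$ have at most two nonzero coordinates. So if $\Delta=\|\rho z-\rho'z'\|$, then $|\rho-\rho'|\le2\Delta$ and $\rho\|z-z'\|\le3\Delta$. Thus
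$$|\rho-\rho'|\le2\Delta,\qquad\text{and}\qquad\operatorname{dist}(z,z')\le24\Delta\ \text{ if }\rho\ge1/4.\tag{4}$$

Define $f:C\to C$ by $f(\rho z)=R\,w$, where
$$R=\max\{z_o,\ \min(1,|4\rho-2|)\},\qquad 
w=\begin{cases}e_o,&\rho<1/2,\\ z\oplus\max(-1,8\rho-7),&\rho\ge1/2.\end{cases}$$
For $\rho\le1/4$ we have $f=e_o$, so $f(0)$ is well defined. The two formulas give the same value of $Rw$ at $\rho=1/2$, because there either $R=0$ or $z\oplus(-1)=e_o$.

The map is 8-Lipschitz in ρ, and 2-Lipschitz in $z$ with respect to dist. By (4), it is 64-Lipschitz on $C$.

We claim that $\|f(x)-x\|>1/200$ on $C$. Suppose this fails at $x=\rho z$. Then $|R-\rho|\le0.01$. This excludes $\rho\le1/4$, so (4) gives $\operatorname{dist}(w,z)\le0.12$. There are two cases.

- If $\rho<3/4$, then $w$ is $e_o$ or $z\oplus(-1)$. Either way $\operatorname{dist}(w,z)=1-z_o$. So $R\ge z_o\ge0.88$, contradicting $R\le\rho+0.01$.
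- If $\rho\ge3/4$, then $R=1$ and so $\rho\ge0.99$. Then $\operatorname{dist}(w,z)=8\rho-7\ge0.92$, again a contradiction.

Finally, define $r$ on $\mathcal K$ by
$$r(x)_v=\big(x_v-\sup\{x_{v'}:v'\neq v,\ v'\text{ not adjacent to }v\}\big)_+ .$$
Two distinct nonadjacent vertices cannot both lie in the support of $r(x)$, and the graph has no triangles. So $r(x)\in C$. The map $r$ is 2-Lipschitz and is the identity on $C$. Put $F=f\circ r$. Then
$$1/200<\|f(r(x))-r(x)\|=\|r(F(x))-r(x)\|\le2\|F(x)-x\|.\qquad∎$$

### 5.2 A game with integer losses

We use a standard quadratic imitation game; compare [Ba]. Let $N=10^{10}$, and let $S$ be the set of points of $\mathcal K$ with coordinates in $N^{-1}\mathbb Z$. It is the definable set of multisets from $Z$ of size at most $N$. Let $\lfloor a\rfloor\in S$ denote coordinatewise rounding down. For $a\in\mathcal K$ we have $\|a-\lfloor a\rfloor\|_2^2\le1/N$.

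The players choose $s,t\in S$ and suffer the losses
$$c_1(s,t)=N^2\|s-\lfloor F(t)\rfloor\|_2^2,\qquad c_2(s,t)=N^2\|s-t\|_2^2 .$$
These are integers between $0$ and $D=2N^2$. They are definable. Indeed, $F(t)$ is supported on $o$, the points of $\operatorname{supp}t$ and their neighbours, and its values are determined by the weights of $t$ and the equalities among these points.

Define the total regret of a mixed profile by
$$\operatorname{Reg}(p,q)=c_1(p,q)+c_2(p,q)-\inf_sc_1(s,q)-\inf_tc_2(p,t).$$

**Lemma 7.** *Every mixed profile has $\operatorname{Reg}(p,q)>1$.*

*Proof.* Suppose $\operatorname{Reg}(p,q)\le1$. Draw $s\sim p$ and $t\sim q$ independently. Put $a=\mathbb E\,s$ and $b=\mathbb E\lfloor F(t)\rfloor$; both lie in $\mathcal K$. Up to additive constants, the expected losses of pure strategies are $N^2\|s-b\|_2^2$ for player 1 and $N^2\|t-a\|_2^2$ for player 2. Comparing with the deviations $\lfloor b\rfloor$ and $\lfloor a\rfloor$ gives
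$$\|a-b\|_2^2\le\mathbb E\|s-b\|_2^2\le2/N,\qquad\mathbb E\|t-a\|_2^2\le2/N .$$
Therefore
$$\|F(a)-a\|_\infty\le128\sqrt{2/N}+1/N+\sqrt{2/N}<1/400,$$
contradicting Lemma 6. ∎

Call a function *Hilbertian* if it has the form $\langle\alpha_s,\beta_t\rangle$ for bounded families of vectors in a real Hilbert space. Direct sums and tensor products show that Hilbertian functions form an algebra containing the constants. Expanding the squares shows that $c_1$ and $c_2$ are Hilbertian. They have finite range, so by polynomial interpolation every real function of $(c_1,c_2)$ is Hilbertian.

A Hilbertian 0/1 matrix $u$ has finite Littlestone dimension, by the usual margin argument. Write $2u-1=\langle\alpha_s,\beta_t\rangle$ with all norms at most $B$. Take a uniformly random branch of a shattered tree of depth $e$, with nodes $t_i$ and signs $\xi_i=\pm1$. A row consistent with the branch shows that $e\le B\|\sum\xi_i\beta_{t_i}\|$. On the other hand, $\mathbb E\|\sum\xi_i\beta_{t_i}\|^2\le eB^2$. So $e\le B^4$.

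### 5.3 Making the game win-lose

We replace the losses by a lottery that the players generate themselves, using the inner-product extractor [CG].

Put $m=6D$, $\delta=m^{-2}$ and $\Omega=\mathbb Z_m^{r+1}$, where the integer $r\ge1$ will be chosen large. For $k,j\in\Omega$, let
$$w(k,j)=k_0+j_0+\sum_{i=1}^rk_ij_i\pmod m,$$
viewed in $\{0,\dots,m-1\}$.

Player 1 chooses $s\in S$ and a key $k\in\Omega$. Player 2 chooses $t\in S$ and a key $j\in\Omega$. Each also chooses a *guess*, a subset of Ω of size $\delta|\Omega|$. A guess is correct if it contains the opponent's key. The outcome is decided by the first applicable rule:

1. If $w<c_1(s,t)$ or $w\ge m-c_2(s,t)$, both players lose. Call this a *crash*.
2. If exactly one guess is correct, that player alone wins.
3. Player 1 alone wins if $w<m/2$, and player 2 alone wins otherwise.

This game is definable. For each of the finitely many choices of keys and guesses, its payoffs are functions of $(c_1,c_2)$. So the payoffs are Hilbertian, and the game is Littlestone.

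Suppose it has a Nash δ-equilibrium, with marginals $p,q$ on $S$. Call the $\delta|\Omega|$ most likely keys of a player *heavy*, and the others *light*. Let $h_i$ be the probability that player $i$ uses a heavy key. Each light key has probability at most $1/(\delta|\Omega|)$.

**Upper bound on the crash probability.** Player 1 may choose any $s$, use a uniform key, and guess the opponent's heavy keys. Then $w$ is uniform and independent of the opponent's choice, and the opponent's guess is correct with probability δ. Since $c_2/m\le1/6$, this deviation pays at least
$$\frac12-\frac{c_1(s,q)}m+\frac{h_2}3-\delta .$$
Player 2 has the symmetric deviation. The equilibrium payoffs sum to $1-\Pr(\text{crash})$. Hence, for all $s,t$,
$$\Pr(\text{crash})\le\frac{c_1(s,q)+c_2(p,t)}m-\frac{h_1+h_2}3+4\delta.\tag{5}$$

**Lower bound on the crash probability.** Let $\omega=e^{2\pi i/m}$. Fourier expansion in $w$ gives
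$$\mathbf 1_{\rm crash}=\frac{c_1+c_2}m+\sum_{z=1}^{m-1}\phi_z(s,t)\,\omega^{zw(k,j)} .$$
The real and imaginary parts of each $\phi_z$ are Hilbertian and do not depend on $r$. Write one of them as $\langle\alpha_s,\beta_t\rangle$, with norms at most $B$.

For light keys, put $A_k=\mathbb E[\alpha_s\mathbf 1_{\text{key}=k}]$ and $A'_j=\mathbb E[\beta_t\mathbf 1_{\text{key}=j}]$. For heavy keys, set these vectors to zero. Both $\sum\|A_k\|^2$ and $\sum\|A'_j\|^2$ are at most $B^2/(\delta|\Omega|)$.

The matrix $(\omega^{zab})_{a,b\in\mathbb Z_m}$ has operator norm $\sqrt{m\gcd(z,m)}\le m/\sqrt2$. The matrix $(\omega^{zw(k,j)})_{k,j}$ is the tensor product of $r$ copies of it with a matrix of norm $m$, so its norm is at most $|\Omega|2^{-r/2}$. Therefore
$$\Big|\sum_{k,j}\omega^{zw(k,j)}\langle A_k,A'_j\rangle\Big|\le B^22^{-r/2}/\delta .$$
Because the players are independent, this sum is the expectation of the corresponding Fourier term on the event that both keys are light. The bound does not depend on the equilibrium. So we can fix $r$ in advance so that all these terms together contribute at most δ in absolute value. Restricting to light keys and using $(c_1+c_2)/m\le1/3$, we obtain
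$$\Pr(\text{crash})\ge\frac{c_1(p,q)+c_2(p,q)}m-\frac{h_1+h_2}3-\delta.\tag{6}$$

Together, (5) and (6) give $\operatorname{Reg}(p,q)\le5m\delta<1$. This contradicts Lemma 7 and completes the proof of Theorem A. ∎

### 5.4 Proof of Corollary B

Apply the construction to the successor map on $\mathbb N$. This gives the countable game.

Write its payoffs as $u_i(s,t)=\langle\alpha^i_s,\beta^i_t\rangle$ in separable Hilbert spaces. Let $A$ and $A'$ be the closed convex hulls of the vectors $(\alpha_s^1,\alpha_s^2)$ and $(\beta_t^1,\beta_t^2)$, respectively. In the weak topology they are compact, metrizable, connected and locally connected. By the Hahn–Mazurkiewicz theorem, there are continuous surjections $a:[0,1]\to A$ and $b:[0,1]\to A'$.

The payoffs $\langle a^i(x),b^i(y)\rangle$ on $[0,1]^2$ are bounded and separately continuous. Expected payoffs depend only on the barycentres of the mixed strategies in $A$ and $A'$. These barycentres are norm limits of finite convex combinations of the original vectors. So an ε-equilibrium on the square gives a 2ε-equilibrium of the countable game, which is impossible for small ε. ∎

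## 6. Proof of Theorem C

**Part 1.** Algebraically closed fields are stable, so every definable win-lose game is Littlestone. They eliminate imaginaries, and every definable injection of a definable set into itself is surjective [Ax]. So they define no Hilbert hotel, and Theorem A applies.

**Part 2.** We use these standard facts about o-minimal expansions of the real field [vdD, Chapters 3, 4 and 6]:

- cell decomposition, and definability of dimension in families;
- uniform bounds on the sizes of the finite sets in a definable family;
- definable choice, which also eliminates imaginaries;
- an additive Euler characteristic χ, invariant under definable bijections, with $\chi(\text{point})=1$.

A definable hotel would give $\chi(Z)=\chi(Z)-1$. By Remark 5, it therefore suffices to prove the following lemma.

**Lemma 8.** *In such a structure, a definable LNG-free matrix $u:S\times T\to\{0,1\}$ has finite Littlestone dimension.*

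*Proof.* Write $R_t=\{s:u(s,t)=1\}$.

*Step 1: curves.* Let $\phi:(0,1)\to S$ be definable. Call $w$ a *jump* if, for some $t$, the function $u(\phi(\cdot),t)$ has different one-sided limits at $w$. We claim that there are finitely many jumps.

Otherwise the jumps, which form a definable set, contain an interval. For each jump $w$, choose a witness $t_w$ and a radius $r_w>0$ such that $u(\phi(\cdot),t_w)$ is constant on $(w-r_w,w)$ and on $(w,w+r_w)$. For some $r>0$, uncountably many jumps have $r_w>r$, jump in the same direction, and lie in one interval shorter than $r$. An uncountable set of reals contains both an increasing and a decreasing infinite sequence. One of these gives $u(\phi(w_k),t_{w_l})=1$ for $k>l$ and $0$ for $k<l$. This contradicts LNG-freeness.

*Step 2: higher dimensions.* We claim that for every definable $A\subseteq S$ of dimension $e$, the sets $A\cap R_t$ fall into finitely many classes modulo sets of dimension less than $e$. This is clear for $e=0$.

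For $e>0$, cell decomposition lets us identify $A$ with $(0,1)^e$. By Step 1, the jumps on vertical lines form a set of dimension less than $e$. Decomposing again and rescaling the last coordinate, we may assume that $A=A'\times(0,1)$ and that no vertical line has a jump.

On each vertical line, $u(\cdot,t)$ is then constant outside at most $b$ points, where $b$ is independent of the line and of $t$. The constant is the majority of the values at $2b+1$ fixed heights. The claim follows by applying the induction hypothesis to the corresponding $2b+1$ horizontal slices.

*Step 3: ladders.* Consider a definable family of sets $A\subseteq S$ of dimension at most $e$. We prove by induction on $e$ that the ladders whose rows lie in a single member $A$ have bounded length. For $e=0$ this is uniform finiteness.

For $e>0$, Step 2, definable choice and uniform finiteness give a common bound $b$ on the number of classes of the sets $A\cap R_t$ modulo dimension less than $e$. Let $l$ be the inductive bound for the family of those sets $A\cap(R_t\triangle R_{t'})$ that have dimension less than $e$.

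In a ladder of length $b(l+1)+1$, two columns $t,t'$ at least $l+1$ positions apart belong to the same class. Then $A\cap(R_t\triangle R_{t'})$ contains the rows of a ladder of length $l+1$, a contradiction. Taking $A=S$ proves the lemma. ∎

## 7. Proof of Theorem D

A *mean* on $S$ is a positive linear functional μ on $\ell^\infty(S)$ with $\mu(1)=1$. The means form a weak\* compact set in which the finitely supported probabilities are dense. We write $\mu_s$ to indicate the variable on which μ acts.

**Lemma 9.** *Let $f,g$ be bounded on $S\times T$. Suppose that means μ and ν satisfy $\mu_sf(s,t)\ge0$ for all $t$, and $\nu_tg(s,t)\ge0$ for all $s$. Then there are sequences along which $f^>,f^<,g^>,g^<$ exist and $f^>+g^<\ge0$.*

*Proof.* As in [HLM, Ho], alternately choose finitely supported probabilities $p_1,q_1,p_2,q_2,\dots$ such that

- $f(p_k,t)\ge-1/k$ on the supports of $q_1,\dots,q_{k-1}$;
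- $g(s,q_k)\ge-1/k$ on the supports of $p_1,\dots,p_k$.

Replace $S$ and $T$ by the unions of these supports, which are countable.

Let $X$ be the pointwise closure of the rows $f(s,\cdot)$, and let $Y$ be the pointwise closure of the columns $g(\cdot,t)$. Both are compact metrizable spaces. Take weak limit points $P$ and $Q$ of the images of $p_k$ and $q_k$. Then $\int x(t)\,dP(x)\ge0$ for all $t$, and $\int y(s)\,dQ(y)\ge0$ for all $s$. Define
$$\bar f(x,y)=\inf_r\,\sup\{x(t):\operatorname{dist}(g(\cdot,t),y)<1/r\},$$
$$\bar g(x,y)=\inf_r\,\sup\{y(s):\operatorname{dist}(f(s,\cdot),x)<1/r\},$$
where $r$ ranges over the positive integers. These are bounded Borel functions on $X\times Y$.

For fixed $y$, each supremum defining $\bar f$ dominates some $x(t)$, so it has nonnegative $P$-integral. By bounded convergence, $\int\bar f(x,y)\,dP(x)\ge0$ for all $y$. Similarly, $\int\bar g(x,y)\,dQ(y)\ge0$ for all $x$. By Fubini's theorem, $\bar f(x,y)+\bar g(x,y)\ge0$ at some point $(x,y)$.

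Choose $t_l$ with $g(\cdot,t_l)\to y$ and $x(t_l)\to\bar f(x,y)$. Choose $s_k$ with $f(s_k,\cdot)\to x$ and $y(s_k)\to\bar g(x,y)$. Then $f^>=\bar f(x,y)$ and $g^<=\bar g(x,y)$. Pass to subsequences so that the other two limits exist. ∎

The next lemma is a one-sided form of the classical double-limit theorem [Yo].

**Lemma 10.** *If $u$ is LNG-free, then $\nu_t\mu_su\le\mu_s\nu_tu$ for all means μ and ν.*

*Proof.* Put $a(t)=\mu_su(s,t)$, $b(s)=\nu_tu(s,t)$ and $w=u-a-b$. Lemma 9 applies to $f=w+\mu b$ and $g=-w-\nu a$. It gives sequences with $w^>-w^<\ge\nu a-\mu b$. Pass to subsequences along which $a(t_l)$ and $b(s_k)$ converge. Then $w^>-w^<=u^>-u^<\le0$. ∎

**Part 1.** We adapt the stationary-distribution argument of Hart and Schmeidler [HS]. Suppose there is no finitely supported correlated ε-equilibrium.

Let $A$ be a finite set of profiles. By separation in $\mathbb R^A$, some finite mixture of deviations gains more than ε at every $a\in A$. Such a mixture gives a Markov kernel for each player, where a deviation by another player counts as the identity map. Take a weak\* cluster point as $A$ increases. We obtain means $\kappa_{i,s}$ on $S_i$, one for each $s\in S_i$, such that the operators $(P_ih)(s)=\kappa_{i,s}h$ satisfy
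$$\sum_i(P_iu_i-u_i)(a)\ge\varepsilon\quad\text{for every profile }a.\tag{7}$$
Here $P_i$ acts on coordinate $i$.

Choose a mean $\mu_i$ with $\mu_iP_i=\mu_i$. Any cluster point of the averages $h\mapsto\frac1r\sum_{k<r}(P_i^kh)(s_0)$, for a fixed $s_0$, has this property.

Fix $i$ and the coordinates $a_1,\dots,a_{i-1}$. Let $\nu=\mu_{i+1}\cdots\mu_n$ be the iterated mean in the later coordinates. We claim that
$$\nu\,\kappa\,u_i\le\kappa\,\nu\,u_i\quad\text{for every mean }\kappa\text{ on }S_i.\tag{8}$$
For $i=n$ this is trivial. Under the first hypothesis, number the players so that $1,\dots,n-1$ are LNG-free. Then (8) follows from Lemma 10.

Under the second hypothesis, each mean acts on continuous functions as a Borel probability measure. Integrating out one variable preserves separate continuity, by bounded convergence. Separately continuous functions on finite products of compact metric spaces are Borel. So Fubini's theorem gives equality in (8).

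Put $h=\nu u_i$, a function on $S_i$. By (8), $\nu P_iu_i\le P_ih$. Hence
$$\mu_i\nu(P_iu_i-u_i)\le\mu_i(P_ih-h)=0.$$
Applying $\mu_1\cdots\mu_n$ to (7) now gives $0\ge\varepsilon$, a contradiction.

**Part 2.** Suppose some subgame has no finitely supported coarse correlated ε-equilibrium. The same separation argument gives weights $\lambda_1,\lambda_2\ge0$ and means μ, ν such that the functions
$$f(s,t)=\lambda_1\big(u_1(s,t)-\mu_{s'}u_1(s',t)\big),\qquad g(s,t)=\lambda_2\big(u_2(s,t)-\nu_{t'}u_2(s,t')\big)$$
satisfy $f+g\le-\varepsilon$ on the subgame. Lemma 9 gives sequences with $f^>+g^<\ge0$. Both $f^<+g^<$ and $f^>+g^>$ are at most $-\varepsilon$. Hence $f^>>f^<$ and $g^<>g^>$. After passing to subsequences along which the one-variable terms converge, we get $u_1^>>u_1^<$ and $u_2^<>u_2^>$.

Conversely, suppose both gaps are at least $c>0$. Extract an alternating sequence $s_1,t_1,s_2,t_2,\dots$ in which each payoff is within $c/10$ of the limit determined by which of the two strategies comes later. Under any distribution on this subgame, some player's strategy comes earlier with probability at least $1/2$. That player gains more than $c/4$ by switching to a fixed strategy far enough along the sequence. So this subgame has no coarse correlated $c/4$-equilibrium. ∎
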